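\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\Gamma}

\title{Developing the Cut Locus of a Smooth Convex Surface\\ via the Star Unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two conjectures of Aronov and O'Rourke. The cut locus of a point on a smooth convex surface develops into the plane without self-intersection, and the star unfolding of the surface is a simple closed curve whose medial axis is the developed cut locus. Both statements extend to every Riemannian sphere, if the plane is given a constant curvature that bounds the curvature of the sphere from below. We also determine exactly which smooth plane curves are star unfoldings.
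\end{abstract}

\section{Introduction}

Two theorems describe how the cut locus of a point $x$ on a convex polyhedron can be laid out in the plane. Both concern the \emph{star unfolding}, obtained by cutting a shortest path from $x$ to each vertex. The first says that this unfolding is a simple polygon. The second says that the cut locus appears in it as part of the Voronoi diagram of the images of $x$.

Aronov and O'Rourke proved both theorems in 1992~\cite{AO}, and conjectured that they have smooth counterparts (see also~\cite[Ch.~24]{DO}):
\begin{enumerate}
\item The cut locus of a point on a smooth convex surface develops into the plane without self-intersection.
\item The images of $x$ form a simple closed curve, whose medial axis is the developed cut locus.
\end{enumerate}
Later work replaced the point by a quasigeodesic loop~\cite{IOV} or by certain geodesic curves~\cite{KL}, but stayed with polyhedra. We know of no earlier proof of either conjecture. Simplicity of a curve can be lost in a limit, so polyhedral approximation does not by itself settle them.

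Here we prove both conjectures, for an arbitrary lower bound on the curvature (Theorem~\ref{main}). We also prove a converse (Theorem~\ref{converse}): a smooth Jordan curve is the star unfolding of a smooth convex surface if and only if $\oint ds/r<4\pi$, where $r$ is the radius of the largest inscribed disk tangent at the given point. Earlier realization results for cut loci on convex surfaces include the nontriangulable examples of Gluck and Singer~\cite{GS} and the polyhedral constructions of O'Rourke and V\^{\i}lcu~\cite{OV}.

The method comes from Itoh, O'Rourke and V\^{\i}lcu~\cite{IOV}. They flatten a surface by inserting Alexandrov's \emph{curvature triangles}~\cite{Al}, and then argue that a chain of triangle bases cannot meet itself because it turns by less than $\pi$. We insert a continuum of such triangles. The natural bound on the reflex turning of the resulting curve is only $2\pi$, which is too weak. So we measure instead the turning of its inscribed \emph{circles}, and for this the bound is $\pi$.

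That quantity is familiar in hyperbolic geometry. It is Thurston's bending measure of the convex hull boundary over a plane domain~\cite{EM}, whose relation to embeddedness is studied in~\cite{Br} and to the medial axis in~\cite{Bi}. Families of circles are treated as curves in Lorentz space in, e.g., \cite{LS}. We prove what we need about bending directly, and we do not use the polyhedral theorems.

\paragraph{Cut Loci.}
Let $M$ be an oriented sphere with a $C^\infty$ Riemannian metric, and let $x\in M$. For $\theta\in S^1=\mathbb R/2\pi\mathbb Z$, let $\gamma_\theta$ be the unit-speed geodesic that leaves $x$ in direction $\theta$. It is a shortest path up to a last time $\rho(\theta)$. Put $c(\theta)=\gamma_\theta(\rho(\theta))$. The \emph{cut locus} is $C=c(S^1)$. For $z\in C$ we write $\rho(z)=\dist(x,z)$, and we call the elements of $c^{-1}(z)$ the \emph{directions to} $z$. We use three known facts.
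\begin{itemize}
\item[(F1)] The function $\rho$, and hence the map $c$, is Lipschitz on $S^1$~\cite{IT}.
\item[(F2)] $C$ is a compact tree: it is locally connected, and any two of its points are joined by exactly one arc in $C$~\cite{He,ST}. It may have infinitely many branches.
\item[(F3)] If there is only one direction to $z$, then $z$ is conjugate to $x$ along that geodesic~\cite{Sa}.
\end{itemize}

\paragraph{Curvature.}
Let $K$ be the Gauss curvature. We call $M$ a \emph{smooth convex surface} if $K\ge0$. Throughout, $\kappa$ is a constant with
\[
K\ge\kappa,\qquad K\not\equiv\kappa ,
\]
and $\Pi_\kappa$ is the complete simply connected surface of curvature $\kappa$. The conjectures are the case $\kappa=0$.

Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and put $\cs=\sn'$. Thus $\sn t=t$ when $\kappa=0$. If $\kappa>0$, Toponogov's maximal diameter theorem~\cite{Sa} gives $\rho<\pi/\sqrt\kappa$. So in every case $\sn>0$ on $(0,\rho]$.

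Along $\gamma_\theta$, let $J$ solve $J_{tt}+KJ=0$ with $J(0)=0$ and $J_t(0)=1$. It is positive on $(0,\rho)$.

\paragraph{Some Notation.}
Disks are open and round. The \emph{medial axis} of a region is the set of centers of the maximal disks that it contains. A hat marks the image of an object in $\Pi_\kappa$. A prime denotes differentiation in $\theta$, and a dot differentiation by arclength along an arc of $C$. The main symbols are listed in Appendix~1.

\section{Examples of Star Unfoldings}

For motivation, consider a polyhedron. The two copies of the cut to a vertex $v$ are the equal sides of a curvature triangle, whose apex angle is the curvature at $v$. Its base joins two consecutive images of $x$. When there are many vertices, the bases form a fine polygon. Each corner of this polygon is found by starting at a point of the unfolded cut locus and laying off a shortest path back to $x$. This last description does not mention vertices, so it applies to smooth surfaces.

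Take the unit sphere, with $\kappa=0$. The cut locus is one point, and shortest paths of length $\pi$ reach it from every direction. The images of $x$ form a circle of radius $\pi$. Of the area $\pi^3$ inside that circle, $4\pi$ belongs to the sphere and the rest is inserted.

For an example in the other direction, take the ellipse $(a\cos\phi,b\sin\phi)$ with $a\ge b$. Put $w=(a^2\sin^2\phi+b^2\cos^2\phi)^{1/2}$. Then $ds=w\,d\phi$ and $r=bw/a$, so $\oint ds/r=2\pi a/b$. By Theorem~\ref{converse}, the ellipse is the star unfolding of a smooth convex surface exactly when $a<2b$.

\paragraph{Construction.}
The construction has three steps.
\begin{enumerate}
\item Develop $C$ into $\Pi_\kappa$, sending each $z$ to a point $\hat z$.
\item From each $\hat z$, lay off all the shortest paths back to $x$, keeping their lengths and directions. Their far ends form the \emph{star unfolding} $\G$.
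\item Center a disk $B(z)$ of radius $\rho(z)$ at each $\hat z$.
\end{enumerate}
The next three sections treat these steps in turn. The main task is to show that no disk $B(z)$ contains a point of $\G$.

\section{Developing the Cut Locus}

To \emph{develop} a Lipschitz path in $M$ is to roll $M$ along it over $\Pi_\kappa$. This yields a path in $\Pi_\kappa$, together with orientation-preserving isometries between corresponding tangent planes. These isometries take velocity to velocity and parallel fields to parallel fields.

The closed path $c$ returns to most points of $C$. The first lemma says that its development returns too. Hebda's work on Ambrose's problem~\cite{He} rests on a fact of the same kind.

\begin{lemma}\label{develop}
There are points $\hat z\in\Pi_\kappa$ and isometries $F_z:T_zM\to T_{\hat z}\Pi_\kappa$, depending continuously on $z\in C$, that develop the path $c$ and every arc of $C$.
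\end{lemma}
\begin{proof}
Choose a dense sequence $\theta_1,\theta_2,\dots$ in $S^1$. Let $C_k$ be the finite subtree spanned by $c(\theta_1),\dots,c(\theta_k)$. Its edges are rectifiable by (F1). Developing them outward from $c(\theta_1)$ defines $(\hat z,F_z)$ on $C_k$, consistently for all $k$. This assignment develops every Lipschitz path in $C_k$, because the rolling equation is invariant under reparametrization, monotone or not.

Let $\pi_k:C\to C_k$ be the retraction that collapses each branch outside $C_k$ to its root, and put $c_k=\pi_k\circ c$. Then $c_k$ is Lipschitz. We have $c_k'=c'$ almost everywhere on $c^{-1}(C_k)$, and $c_k'=0$ elsewhere.

Suppose $c'(\theta)\ne0$. For $\theta_i<\theta<\theta_j$ close to $\theta$, the sets $c[\theta_i,\theta]$ and $c[\theta,\theta_j]$ meet only at $c(\theta)$. So the arc from $c(\theta_i)$ to $c(\theta_j)$ passes through $c(\theta)$, and $c(\theta)\in C_k$ for large $k$.

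It follows that $c_k'\to c'$ in $L^1$, and the developments of $c_k$ converge uniformly to that of $c$. The development of $c_k$ at time $\theta$ depends only on the point $c(\theta)$, so the same is true of the limit. This defines $(\hat z,F_z)$ on $C$. It is continuous because $c$ is a quotient map. Finally, every compact subarc in the interior of an arc of $C$ lies in some $C_k$, so arcs are developed as well.
\end{proof}

We also need to know how the shortest paths arrive along an arc. Fix $z_0\neq z_1$ in $C$, and let $A$ be the arc from $z_0$ to $z_1$. For $z\in A$, the \emph{rear} and \emph{front intervals} of $z$ are the preimages under $c$ of the components of $C\setminus\{z\}$ that contain $z_0$ and $z_1$, respectively.

\begin{lemma}\label{arc}
Let $z$ range over the interior of $A$.
\begin{enumerate}
\item[(a)] The rear interval is an open interval $(\theta_-(z),\theta_+(z))$ whose ends are two distinct directions to $z$. The same holds for the front interval.
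\item[(b)] The function $\theta_+$ increases and $\theta_-$ decreases, and both are left-continuous. Their right limits at $z$ are the ends of the front interval of $z$. This last statement also holds at $z_0$.
\item[(c)] For almost every $z$, the paths $\gamma_{\theta_\pm(z)}$ divide the angle at $z$ into a rear sector and a front sector, and $\dot z$ bisects the front sector. If that sector has angle $2\alpha$, then $0<\alpha<\pi$ and $\dot\rho=-\cos\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each component of $S^1\setminus c^{-1}(z)$ is mapped into one component of $C\setminus\{z\}$. Two shortest paths to $z$ form a Jordan curve that meets $C$ only at $z$. Hence different intervals are mapped into different components. There are at least two components, so the ends of each interval are distinct.

(b) If $z$ precedes $\tilde z$, then the rear interval of $\tilde z$ contains the closure of the rear interval of $z$. This gives monotonicity. As $\tilde z$ tends to $z$ from behind, the directions $\theta_\pm(\tilde z)$ lie in the rear interval of $z$ and converge to directions to $z$. So they converge to the ends of that interval. The argument for right limits is the same.

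(c) Discard the countably many jumps of $\theta_\pm$, and the null set where $A$ or $\rho|_A$ is not differentiable. Let $\gamma$ be a shortest path to $z$, with unit velocity $E$ at $z$. For $t$ slightly less than $\rho(z)$, the function $t+\dist(\gamma(t),\cdot)$ is smooth near $z$. It bounds $\dist(x,\cdot)$ from above, with equality at $z$. Hence $\dot\rho=\ip{\dot z}{E}$.

Thus $\dot z$ makes equal angles with the two paths. It points into the front sector, because the rest of $A$ lies on that side of the Jordan curve they form.
\end{proof}

\section{Inserting the Curvature}

Let $E(\theta)$ be the velocity of $\gamma_\theta$ at $c(\theta)$. Let $\hat\gamma_\theta:[0,\rho(\theta)]\to\Pi_\kappa$ be the geodesic that ends at $\hat c(\theta)$ with velocity $F_{c(\theta)}E(\theta)$. The star unfolding is the closed curve
\[
\G(\theta)=\hat\gamma_\theta(0).
\]
Distinct directions to $z$ arrive with distinct velocities. So \emph{they give distinct points of $\G$ on the circle $\partial B(z)$}.

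Write $N$ and $\hat N$ for the left unit normals of $\gamma_\theta$ and $\hat\gamma_\theta$. Thus $N$ points to the side of increasing $\theta$. Let $\hat J$ be the solution of $\hat J_{tt}+\kappa\hat J=0$ that has the same value and derivative as $J$ at $t=\rho$. Then
\begin{equation}\label{triangles}
\hat J(t)-J(t)=\int_t^{\rho}\sn(t_1-t)\,(K-\kappa)\,J(t_1)\,dt_1 .
\end{equation}
This formula is the insertion of curvature triangles. Each area element $J\,dt_1\,d\theta$ contributes a thin triangle. Its apex is at that element, its apex angle is the excess curvature there, and its base lies on $\G$.

\begin{lemma}\label{curve}
The curve $\G$ is $C^1$, and
\[
\G'=\lambda\hat N,\qquad \lambda(\theta)=\int_0^{\rho}(K-\kappa)\,J\,\sn\,dt\ \ge 0 .
\]
It is not constant, and it is a regular $C^2$ arc wherever $\lambda>0$. Moreover:
\begin{enumerate}
\item[(a)] On an interval where $\G$ is constant, $\hat\gamma_\theta$ rotates about its initial point at unit rate.
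\item[(b)] If $\theta$ is the only direction to $z$, then $\lambda(\theta)>0$ and $\partial B(z)$ osculates $\G$ at $\G(\theta)$.
\item[(c)] $\displaystyle\oint \frac{J(\rho)}{\sn\rho}\,d\theta<2\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For almost every $\theta$,
\begin{equation}\label{velocity}
c'=\rho'E+J(\rho)N,\qquad \nabla_\theta E=J_t(\rho)N .
\end{equation}
By Lemma~\ref{develop}, the same equations hold in $\Pi_\kappa$. So the variation field of the family $\hat\gamma_\theta$ is the Jacobi field $\hat J\hat N$.

At $t=0$ this says that $\G'=\hat J(0)\hat N$, and that the initial velocity of $\hat\gamma_\theta$ turns at the rate $\hat J_t(0)$. Both coefficients are continuous in $\theta$, and $\hat J(0)=\lambda$ by~\eqref{triangles}. Where $\lambda>0$, the curve $\G$ therefore has continuous curvature $-\hat J_t(0)/\hat J(0)$ toward $\hat\gamma_\theta$. Since $K\not\equiv\kappa$, the function $\lambda$ is positive on a nonempty open set.

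(a) If $\lambda(\theta)=0$, then $K=\kappa$ along $\gamma_\theta$ up to time $\rho$. So $\hat J=J=\sn$, and $\hat J_t(0)=1$.

(b) By (F3), $J(\rho)=0$. Hence $\hat J(t)$ is a positive multiple of $\sn(\rho-t)$. So $\lambda>0$, and the curvature of $\G$ is $\cs\rho/\sn\rho$, which is that of $\partial B(z)$.

(c) The quotient $J/\sn$ tends to $1$ as $t\to0$, and
\[
\Bigl(\frac{J}{\sn}\Bigr)_t=-\frac1{\sn^2 t}\int_0^t(K-\kappa)\,J\,\sn\,dt_1 .
\]
So $J(\rho)\le\sn\rho$, with strict inequality wherever $\lambda>0$.
\end{proof}

\section{Bending the Disks}

Regard $\Pi_\kappa$ as a subset of the Riemann sphere, by stereographic projection or the Poincar\'e model, so that its disks are round disks. We use the standard description of the Riemann sphere in the Lorentz space $\mathbb R^{3,1}$.
\begin{itemize}
\item A point $y$ is represented by a future null vector $\mathbf y$, chosen to depend smoothly on $y$. For distinct points, $\ip{\mathbf y_1}{\mathbf y_2}<0$.
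\item A disk is represented by the unit spacelike vector $\sigma$ for which the disk is $\{y:\ip{\sigma}{\mathbf y}<0\}$.
\item If two boundary circles cross at angle $\beta$, then $\ip{\sigma_1}{\sigma_2}=\cos\beta$. Here $\beta$ is the angle between the outward normals.
\end{itemize}
Let a disk of $\Pi_\kappa$ have moving center $w$ and radius $\rho$. The law of cosines, applied to two nearby positions, gives
\begin{equation}\label{speed}
\ip{\dot\sigma}{\dot\sigma}=\frac{|\dot w|^2-\dot\rho^{\,2}}{\sn^2\rho}.
\end{equation}

Return to the arc $A$ from $z_0$ to $z_1$, and let $\sigma(z)$ represent $B(z)$. For $z$ interior to $A$, put
\[
p(z)=\G(\theta_+(z)),\qquad q(z)=\G(\theta_-(z)).
\]
These are distinct points of $\partial B(z)$. They divide it into two open arcs. The \emph{rear arc} corresponds under $F_z$ to the sector at $z$ that is swept out by the rear interval, and the other is the \emph{front arc}. The rear arc leaves $p$ in the direction $-\hat N$, and it leaves $q$ in the direction $+\hat N$.

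Let $T(z)$ be the unit spacelike vector that is orthogonal to $\sigma$, $\mathbf p$ and $\mathbf q$, and that satisfies $\ip{T}{\mathbf y}>0$ on the rear arc. It represents the circle through $p$ and $q$ orthogonal to $\partial B(z)$. Define the \emph{bending} along $A$ by
\[
\tau(z)=\int_{z_0}^{z}\frac{\sin\alpha}{\sn\rho}\,d\ell ,
\]
where $\ell$ is arclength. It is strictly increasing. The next lemma is our bound on turning.

\begin{lemma}\label{budget}
Along $A$ we have $d\sigma=T\,d\tau$. Moreover, $\tau(z_1)<\pi$.
\end{lemma}
\begin{proof}
The map $\sigma$ is Lipschitz in $\ell$. Take a point $z$ as in Lemma~\ref{arc}(c). At the point of $\partial B(z)$ whose radius makes angle $\psi$ with the velocity of $\hat z$, the circle moves outward with speed $\cos\psi-\cos\alpha$. This vanishes at $p$ and $q$, and it is positive on the front arc. So $\dot\sigma$ is orthogonal to $\sigma$, $\mathbf p$ and $\mathbf q$, and is a positive multiple of $T$. By~\eqref{speed}, its length is $\sin\alpha/\sn\rho$.

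Let $\pi_A$ be the retraction of $C$ onto $A$, and put $f=\tau\circ\pi_A\circ c$. This Lipschitz function on $S^1$ takes the values $0$ and $\tau(z_1)$, so $\oint|f'|\,d\theta\ge2\tau(z_1)$. It is locally constant outside $c^{-1}(A)$. Almost everywhere on $c^{-1}(A)$, equation~\eqref{velocity} gives
\[
|f'|=\frac{(|c'|^2-\rho'^{\,2})^{1/2}}{\sn\rho}=\frac{J(\rho)}{\sn\rho}.
\]
Now apply Lemma~\ref{curve}(c).
\end{proof}

Fix any point $y$, and set
\[
u(z)=\ip{\sigma(z)}{\mathbf y},\qquad v(z)=\ip{T(z)}{\mathbf y}.
\]
Then $y\in B(z)$ exactly when $u(z)<0$, and $du=v\,d\tau$. The points $p$ and $q$ only ever move forward. This gives a convexity property, which for smooth data reads $u_{\tau\tau}+u\ge0$.

\begin{lemma}\label{convex}
On the interior of $A$, the function $v$ has locally bounded variation, and $dv+u\,d\tau\ge0$ as a measure.
\end{lemma}
\begin{proof}
By Lemma~\ref{arc}, $p$ and $q$ have bounded variation, and they stay apart on compact subarcs of the interior of $A$. The vector $T$ is a smooth function of $(\sigma,\mathbf p,\mathbf q)$, so it has locally bounded variation. We treat the two parts of the measure $dT$ separately.
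\begin{enumerate}
\item \emph{Atoms.} At a jump, $T^-=T(z)$ and $T^+=T(z+)$ both lie in $\sigma(z)^\perp$. They describe two arcs of $\partial B(z)$, and the arc of $T^+$ properly contains that of $T^-$.

Thus they are the unit normals of nested half-planes in a hyperbolic plane, and $\ip{T^+}{T^-}\ge1$. So $T^+-T^-$ is timelike or null, and its products with future null vectors are either all nonnegative or all nonpositive. The product is positive at a point of the larger arc that is outside the closure of the smaller. Hence $v(z+)\ge v(z)$.

\item \emph{The nonatomic part.} For this part, the usual chain and product rules hold~\cite[Ch.~3]{AFP}. We have $d\mathbf p=\boldsymbol\Gamma'(\theta_+)\,d\theta_+$, with $d\theta_+\ge0$ and $\G'=\lambda\hat N$. So $p$ moves tangentially to $\partial B(z)$, toward the front arc, and $\ip{T}{d\mathbf p}\le0$. In the same way, $\ip{T}{d\mathbf q}\le0$.

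Differentiating $\ip TT=1$ and $\ip T\sigma=\ip T{\mathbf p}=\ip T{\mathbf q}=0$ gives
\[
\ip{dT}{T}=0,\qquad \ip{dT}{\sigma}=-d\tau,\qquad \ip{dT}{\mathbf p}\ge0,\qquad \ip{dT}{\mathbf q}\ge0 .
\]
The vectors $\sigma,T,\mathbf p,\mathbf q$ form a basis, and $\ip{\mathbf p}{\mathbf q}<0$. Therefore
\[
dT=-\sigma\,d\tau-\mathbf p\,d\mu_1-\mathbf q\,d\mu_2
\]
with nonnegative measures $\mu_1,\mu_2$. Take the product with $\mathbf y$, and use $\ip{\mathbf p}{\mathbf y}\le0$ and $\ip{\mathbf q}{\mathbf y}\le0$.
\end{enumerate}
\end{proof}

A function that satisfies $u_{\tau\tau}+u\ge0$ and starts upward from zero needs time at least $\pi$ to return to zero. By Lemma~\ref{budget}, that much time is not available.

\begin{lemma}\label{empty}
Let $\theta_0\in S^1$ and $z_1\in C$. Then $\G(\theta_0)\notin B(z_1)$. If $\G(\theta_0)\in\partial B(z_1)$, then $\G$ is constant on an interval, possibly a single point, that joins $\theta_0$ to a direction to $z_1$.
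\end{lemma}
\begin{proof}
Put $z_0=c(\theta_0)$ and $y=\G(\theta_0)$. The claim is clear if $z_0=z_1$. Otherwise, let $A$ be the arc from $z_0$ to $z_1$. We have $u(z_0)=0$. We first show that
\begin{equation}\label{start}
\liminf_{z\to z_0}v(z)\ge0 .
\end{equation}
There are two cases.
\begin{enumerate}
\item \emph{There are at least two directions to $z_0$.} The ends of the front interval of $z_0$ are then distinct. So $T(z)$ converges as $z\to z_0$, and the limit is negative exactly on the corresponding front arc of $\partial B(z_0)$.

The direction $\theta_0$ is not in the front interval, and shortest paths from $x$ do not cross. So $y$ lies on $\partial B(z_0)$ but not on that arc, and $v(z_0+)\ge0$.

\item \emph{The only direction to $z_0$ is $\theta_0$.} The rear interval of $z$ contains $\theta_0$ and shrinks to it as $z\to z_0$. By Lemma~\ref{curve}(b), $\G$ is regular near $\theta_0$.

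The arc of $\G$ from $q$ to $p$ is tangent to $\partial B(z)$ at both ends. So at each end it enters the disk $O=\{w:\ip{T(z)}{\mathbf w}>0\}$ orthogonally. In a conformal chart, magnify so that $|p-q|=1$. The arc then converges in $C^1$ to a segment, and $O$ converges to the disk with that segment as a diameter. Hence the interior of the arc lies in $O$, and $v(z)>0$, for $z$ near $z_0$.
\end{enumerate}

Now put $W=v\sin\tau-u\cos\tau$. By Lemmas~\ref{budget} and~\ref{convex},
\[
dW=\sin\tau\,(dv+u\,d\tau)\ge0 .
\]
By~\eqref{start}, $\liminf_{z\to z_0}W\ge0$, so $W\ge0$. Since
\[
d\Bigl(\frac{u}{\sin\tau}\Bigr)=\frac{W}{\sin^2\tau}\,d\tau ,
\]
the quotient $u/\sin\tau$ is nondecreasing. Its limit at $z_0$ is nonnegative, by~\eqref{start} and $du=v\,d\tau$. As $0<\tau(z_1)<\pi$, we conclude that $u(z_1)\ge0$.

Suppose that $u(z_1)=0$. Then $u\equiv0$, so $v$ and its one-sided limits vanish on the interior of $A$. The conditions $u=v=0$ say that $y\in\{p,q\}$. The point $y$ cannot change from one of these roles to the other, because $p(z)$ and $p(z+)$ both differ from $q(z)$ and $q(z+)$.

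Say that $y=p(z)=p(z+)$ throughout. Distinct directions to $z$ have distinct images, so $\theta_+$ has no jumps. For the same reason its limit at $z_0$ is $\theta_0$. Its limit at $z_1$ is a direction to $z_1$, and $\G\equiv y$ on its range.
\end{proof}

We can now prove the conjectures.

\begin{theorem}\label{main}
Let $M$ be a smooth Riemannian sphere with $K\ge\kappa$ and $K\not\equiv\kappa$, and let $x\in M$.
\begin{enumerate}
\item The cut locus of $x$ develops into $\Pi_\kappa$ without self-intersection: the map $z\mapsto\hat z$ is injective.
\item The star unfolding is a simple closed curve: $\G(\theta)=\G(\tilde\theta)$ only if $\G$ is constant on an interval from $\theta$ to $\tilde\theta$. If $K(x)>\kappa$, then $\G$ is injective, and its image is a regular $C^2$ curve.
\item The curve $\G$ bounds a region $\Omega$ whose maximal disks are exactly the disks $B(z)$, $z\in C$. Thus the developed cut locus is the medial axis of $\Omega$, and $\dist(\hat z,\G)=\dist(x,z)$. The disk $B(z)$ touches $\G$ exactly at the images of the directions to $z$.
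\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $\hat z_0=\hat z_1$ and $\rho(z_0)\le\rho(z_1)$. Let $\theta_0$ be a direction to $z_0$. Then $\G(\theta_0)$ lies in the closure of $B(z_1)$. By Lemma~\ref{empty}, $\G$ is constant on an interval from $\theta_0$ to a direction $\theta_1$ to $z_1$.

The segments $\hat\gamma_{\theta_0}$ and $\hat\gamma_{\theta_1}$ have the same ends, so they coincide. By Lemma~\ref{curve}(a), the length of the interval is a multiple of $2\pi$. Since $\G$ is not constant, this length is $0$. Hence $z_0=z_1$.

(2) Suppose that $\G(\theta)=\G(\tilde\theta)$. Lemma~\ref{empty}, with $z_1=c(\tilde\theta)$, gives an interval of constancy from $\theta$ to a direction to $z_1$. That direction has the same image as $\tilde\theta$, so it equals $\tilde\theta$. If $K(x)>\kappa$, then $\lambda>0$ everywhere, and the last claim follows from Lemma~\ref{curve}.

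(3) The union of the disks $B(z)$ is connected, and it misses $\G$ by Lemma~\ref{empty}. So it lies in one component $\Omega$ of the complement of $\G$ in the Riemann sphere.

Let $S\subset\G\cup\Omega$ be the union of the segments $\hat\gamma_\theta$. They give a homotopy in $S$ from $\G$ to a loop in the developed cut locus, which is a tree by~(1). So $\G$ is contractible in $S$. A Jordan curve is not contractible in the complement of two points on opposite sides of it. Hence $S$ contains all of $\Omega$.

It follows that any disk in $\Omega$ has its center at some point $\hat\gamma_\theta(t)$. Its radius is then at most $t$, so it lies in $B(c(\theta))$. Conversely, each $B(z)$ is maximal: it either touches $\G$ at two points or, by Lemma~\ref{curve}(b), osculates $\G$. The statement about contact points is the second part of Lemma~\ref{empty}.
\end{proof}

Taking $\kappa=0$ proves both conjectures for every smooth convex surface. An arbitrary smooth metric on the sphere satisfies the hypothesis for some $\kappa<0$. So every cut locus on a Riemannian sphere develops to the medial axis of a Jordan region in a hyperbolic plane.

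\section{Removing the Curvature Triangles}

We now reverse the construction, with $\kappa=0$.

\begin{theorem}\label{converse}
Let $\G$ be a regular $C^\infty$ simple closed curve in the Euclidean plane, parametrized by arclength $s$. Let $r(s)$ be the radius of the maximal inscribed disk tangent at $\G(s)$. Then $\G$ is the star unfolding of a smooth convex surface if and only if
\[
\oint\frac{ds}{r(s)}<4\pi .
\]
In that case the surface can be chosen to contain an isometric copy of a neighborhood of the medial axis, in which the medial axis is the cut locus.
\end{theorem}
\begin{proof}
Suppose that $\G$ is a star unfolding. By Theorem~\ref{main}, $r=\rho$. By Lemma~\ref{curve} and the Gauss--Bonnet theorem,
\[
\oint\frac{ds}{r}=\oint\int_0^\rho\frac t\rho\,KJ\,dt\,d\theta<\int_MK\,dA=4\pi .
\]

Conversely, assume the inequality. Let $\Omega$ be the region inside $\G$, and let $k$ be the curvature of $\G$. Recall that $r$ is continuous and that $k\le1/r$. The complement of the medial axis in $\Omega$ has normal coordinates $(s,t)$, $0<t<r(s)$. In these coordinates the Euclidean metric is $dt^2+f_1^2\,ds^2$, where $f_1=1-kt$.

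Choose a smooth positive function $r_0<r$ with $\oint ds/r_0=4\pi$, and put $m=1/r_0-k$. Then $m>0$ and $\oint m\,ds=2\pi$. For small $\varepsilon>0$, let
\[
f_0=m(s)\,\frac{\sin\varepsilon t}{\varepsilon}.
\]
As $\varepsilon\to0$, the difference $f_1-f_0$ tends uniformly to $1-t/r_0$. So we can fix $\varepsilon<\pi/\max r$ and $\delta>0$ such that $f_1-f_0>\delta$ near $t=0$, and $f_1-f_0<-\delta$ near $t=r(s)$.

Take a smooth convex function $h$ with $h(\xi)=0$ for $\xi\le-\delta$ and $h(\xi)=\xi$ for $\xi\ge\delta$. Put
\[
G=f_1-h(f_1-f_0).
\]
Then $G=f_0$ near $t=0$, and $G=f_1$ near $t=r(s)$. Also
\[
G_{tt}=h_\xi\,(f_0)_{tt}-h_{\xi\xi}\,\bigl((f_1-f_0)_t\bigr)^2\le0 .
\]
So $G$ is concave in $t$, and hence positive for $0<t<r(s)$.

Give $\Omega$ the metric $dt^2+G^2ds^2$, and collapse $\G$ to a point $x$. Near the medial axis this is the Euclidean metric. Near $x$ it is the round metric of curvature $\varepsilon^2$, with polar angle $\theta=\int m\,ds$. So we obtain a smooth sphere, and its curvature is nonnegative because $G_{tt}\le0$.

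The function $t$ is $1$-Lipschitz in the new metric. Hence it is the distance from $x$, and the normal segments are shortest paths. Each point of the medial axis is either the end of two such segments, or a point where $G=1-kr=0$, which is conjugate to $x$. Every other point different from $x$ is interior to a segment. So the cut locus is the medial axis. Its development is the identity map, and laying off the shortest paths gives back $\G$.
\end{proof}

\begin{corollary}
The medial axis of any regular $C^\infty$ convex closed curve, together with a neighborhood of it in the plane, embeds isometrically in a smooth convex surface as the cut locus of a point.
\end{corollary}
\begin{proof}
The outer parallel curve at distance $R$ is smooth and has the same medial axis. For this curve the integral in Theorem~\ref{converse} is $\oint(1+kR)\,ds/(r+R)$, which tends to $2\pi$ as $R\to\infty$.
\end{proof}

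A similar construction shows that the curvature hypothesis in Theorem~\ref{main} cannot be dropped. Let $\Omega$ be a thin flat disk immersed along an arc that crosses itself, and let $G$ interpolate positively between $f_0$ and $f_1$, for any $m>0$ with $\oint m\,ds=2\pi$. The result is a smooth sphere whose cut locus crosses itself when developed in the Euclidean plane.

\section{Future Work}

Theorem~\ref{converse} treats only $C^\infty$ curves, whereas the star unfolding of a smooth surface may be less regular. It would be interesting to have an exact correspondence between all convex surfaces and a class of plane regions. On a general convex surface the cut locus can be dense and can carry curvature, so even the definition of its development needs care.

We have also not shown that the surface in Theorem~\ref{converse} can be given strictly positive curvature. Our construction leaves it flat near the cut locus.

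Finally, $\Omega$ records the distances from one point only. One may ask how it changes as $x$ moves, and whether the family of all these regions determines the metric.

\section*{Appendix 1: Symbol Glossary}
\begin{tabular}{ll}
$M$, $x$, $K$ & Riemannian sphere, source point, Gauss curvature\\
$\kappa$, $\Pi_\kappa$ & lower curvature bound, model plane\\
$\gamma_\theta$, $\rho$, $c$ & geodesic from $x$, its cut time, its cut point\\
$C$ & cut locus of $x$\\
$J$, $\hat J$ & Jacobi fields in $M$ and in $\Pi_\kappa$\\
$\hat z$, $F_z$ & development of $z\in C$ and of its tangent plane\\
$A$ & arc of $C$ from $z_0$ to $z_1$\\
$\theta_\pm(z)$ & ends of the rear interval of $z$\\
$2\alpha$ & angle of the front sector\\
$\G$, $\lambda$, $\Omega$ & star unfolding, its speed, the region it bounds\\
$B(z)$, $\sigma(z)$ & disk of radius $\rho(z)$ about $\hat z$, its Lorentz vector\\
$p$, $q$ & the points $\G(\theta_+)$ and $\G(\theta_-)$\\
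$T$ & vector of the circle through $p,q$ orthogonal to $\partial B(z)$\\
$\tau$ & bending along $A$\\
$u$, $v$ & products of $\sigma$ and $T$ with a fixed point $\mathbf y$\\
$r$, $k$ & inscribed radius and curvature of a plane curve
\end{tabular}

\end{document}
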